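\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{{\re}^d}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\SF}{S^r_{p,q}F}
\newcommand{\loc}{{\rm loc}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\ex}[1]{{\rm e}^{{\rm i}#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Composition Operators on Sobolev and Triebel--Lizorkin Spaces of Dominating Mixed Smoothness}
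\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all continuous functions $G$ for which $f\mapsto G\circ f$ maps the Sobolev space of dominating mixed smoothness $S^r_pH(\R)$ into itself, for every $d\ge2$, $1<p<\infty$ and $r>0$. If $r>1+\frac1{dp}$, these are the functions with $G(0)=0$ which belong locally to $H^{dr}_p(\re)$. For smaller $r$ three other regimes occur. The characterization extends to the spaces $\SF(\R)$ with $1<q\le\infty$ and $r\ne1$. We also show that these spaces are multiplication algebras for all $r>1/p$, and we describe their pointwise multipliers in this range.
\end{abstract}

{\em Key words:} Composition operators; Nemytskij operators; dominating mixed smoothness; multiplication algebras; pointwise multipliers; Morrey spaces.

\section{Introduction}

Sparse grids and quasi-Monte Carlo rules owe their rates of convergence to the dominating mixed smoothness of the function to which they are applied \cite{DTU}. This function often arises from a simpler one by a nonlinear operation, and mixed smoothness is easily lost in the process \cite{GKS,BO}.

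The simplest such operation, the product, was studied by Nguyen and Sickel \cite{NS1,NS2}. They determined which of the Besov spaces $S^r_{p,q}B(\R)$ are algebras, and they described the multipliers for $p\le q$ and $r>1/p$. They also proved that no inequality of Moser type holds in these spaces. In the isotropic theory, algebras and Moser inequalities are the first steps towards the central nonlinear problem: to find all $G$ such that the composition operator $f\mapsto G\circ f$ preserves a given space, see \cite{RS,BS}.

In this paper we solve that problem for the Sobolev spaces of dominating mixed smoothness. Let $d\ge2$, $1<p<\infty$, and let $G$ be continuous with $G(0)=0$. Then $G$ acts on $S^r_pH(\R)$ if and only if
\begin{equation}\label{00}
\begin{array}{ll}
G \text{ is linear} & \text{for } 0<r\le \frac1p,\\[3pt]
G\in W^d_\infty(\re)^\loc & \text{for } \frac1p<r\le 1,\\[3pt]
G\in W^d_\infty(\re)^\loc\cap F^{dr}_{p,2,\mu}(\re)^\loc\qquad & \text{for } 1<r\le 1+\frac1{dp},\\[3pt]
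G\in H^{dr}_p(\re)^\loc & \text{for } r>1+\frac1{dp}.
\end{array}
\end{equation}
Here $F^{dr}_{p,2,\mu}$ is the Sobolev space built on the Morrey space with exponent $\mu=1-dp(r-1)$. Thus the outer function needs $d$ times the smoothness of the inner one, and the critical value $1+\frac1p$ of the one-dimensional theory moves to $1+\frac1{dp}$.

The main difficulty is sufficiency for $r>1$. We show that, at each point, $f$ may be replaced by a sum of $d$ functions of one variable. The resulting error is small enough to be estimated through the Fourier transform of $G$. For the sum we obtain a pointwise bound, which is then integrated along the coordinate direction in which $f$ is monotone over the largest range of values.

Section \ref{def} introduces the spaces and the tools from Fourier analysis. The results are stated and discussed in Section \ref{main}. All proofs of these results are given in Section \ref{proofs}.

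\subsection*{Notation}

Throughout, $d\ge2$, $1<p<\infty$, $1<q\le\infty$, $r>0$, and $m\ge2$ is a fixed integer with $m>r$. We put $[d]=\{1,\ldots,d\}$ and $e^c=[d]\setminus e$ for $e\subset[d]$. We write $x_e=(x_i)_{i\in e}$, and $Q_e$ for the corresponding projection of a cube $Q$. The unit vectors are ${\bf e}_1,\ldots,{\bf e}_d$. For a multi-index $k$, $|k|$ is the sum of its entries. The norm of $f$ in $X$ is $\|f|X\|$, and $\|f\|_p$, $\|a\|_{\ell_q}$ are the norms in $L_p$ and $\ell_q$. The symbols $\lesssim$ and $\asymp$ denote inequalities and equivalences up to constants.

\section{Triebel--Lizorkin spaces of dominating mixed smoothness}\label{def}

\subsection{The definition and some basic properties}

Let $\varphi_0\in C_0^\infty(\re)$ be even, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\in\N$, and
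\[
f_k:=\cf^{-1}[(\varphi_{k_1}\otimes\cdots\otimes\varphi_{k_d})\,\cf f],\qquad k\in\N_0^d .
\]
For a function $G$ of one variable the blocks $G_j$, $j\in\N_0$, are defined in the same way.

\begin{definition}
The space $\SF(\R)$ consists of all $f\in L_p(\R)$ such that
\[
\|f\|:=\|f|\SF(\R)\|:=\big\|\,\|(2^{r|k|}f_k)_k\|_{\ell_q}\big\|_p<\infty .
\]
\end{definition}

\begin{remark}
The following facts can be found in \cite{ST,Ul,Vy}.

(i) For $q=2$ we obtain the Sobolev space $S^r_pH(\R)$, and for $q=p$ the Besov space $S^r_{p,p}B(\R)$. If $r\in\N$, then $S^r_pH(\R)$ is normed by $\sum_{\max\alpha_i\le r}\|D^\alpha f\|_p$.

(ii) The norm of a tensor product is the product of the norms of the factors in $F^r_{p,q}(\re)$. Bounded sequences which converge as distributions have their limit in the space (Fatou property). For $r>1/p$ the elements are bounded and continuous.

(iii) Let $\Delta^{n,e}_h$ be the product of the $n$-th order differences with steps $h_i$ in the directions $i\in e$. The embedding into $S^r_{p,\infty}B(\R)$ gives, for $n>r$,
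\begin{equation}\label{diff}
\|\Delta_h^{n,e}f\|_p\lesssim \|f\|\prod_{i\in e}|h_i|^r .
\end{equation}
\end{remark}

\subsection{Tools from Fourier analysis}

Let $\cm$ be the strong maximal operator. It is bounded on $L_p(\ell_q)$, by iteration of the Fefferman--Stein inequality \cite{FS}. It dominates convolutions with tensor products of $L_1$-normalized dilates of fixed Schwartz functions. We use the Peetre maximal functions
\[
f_k^*(x):=\sup_{z\in\R}\frac{|f_k(x+z)|}{\prod_i(1+2^{k_i}|z_i|)},\qquad \cd f(x):=\|(2^{r|k|}f^*_k(x))_k\|_{\ell_q}.
\]
Since $f_k^*\lesssim \cm f_k$, we have $\|\cd f\|_p\asymp\|f\|$. Moreover,
\begin{gather}
|D^\alpha f_k(x+z)|\lesssim 2^{k\cdot\alpha}f_k^*(x)\prod_i(1+2^{k_i}|z_i|),\label{P1}\\
f_k^*(x)\le 2^df_k^*(y)\qquad\text{if } |x_i-y_i|\le 2^{-k_i}\text{ for all } i.\label{P2}
\end{gather}
If the functions $u_k$ have spectrum in $\{|\xi_i|\le2^{k_i+2},\ i\in[d]\}$, then
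\begin{equation}\label{ball}
\Big\|\sum_k u_k\Big\|\lesssim\big\|\,\|(2^{r|k|}u_k)_k\|_{\ell_q}\big\|_p .
\end{equation}
Indeed, the $n$-th block of the sum is dominated by the sum of $\cm u_k$ over all $k$ with $k_i\ge n_i-3$.

\subsection{Local means}

Let $K$ be the $m$-th derivative of an even, non-negative, nontrivial function in $C_0^\infty(-\frac12,\frac12)$. Then $K$ annihilates polynomials of degree less than $m$, and $\cf K(\xi)\neq0$ for $0<|\xi|\le\frac32$. For $e\subset[d]$ and $k\in\N^e$ put
\[
K^e_ku(x):=\int_{\re^e}u\Big(x+\sum_{i\in e}2^{-k_i}y_i{\bf e}_i\Big)\prod_{i\in e}K(y_i)\,dy,\qquad
\ck^eu(x):=\|(2^{r|k|}K^e_ku(x))_{k}\|_{\ell_q},
\]
with $\ck^\emptyset u=|u|$. The following is a variant of a standard characterization, cf.\ \cite{Vy}.

\begin{lemma}\label{means}
For $u\in L_p(\R)$ we have $\|u\|\asymp\sum_{e\subset[d]}\|\ck^eu\|_p$.
\end{lemma}

\begin{proof}
If $e=\{i:k_i\ge1\}$, division by the symbol of $K^e_k$ gives $|u_k|\lesssim\cm(K^e_{k_e}u)$. Conversely, $|K^e_ku_l|\lesssim\prod_{i\in e}\min(1,2^{m(l_i-k_i)})\,\cm u_l^*$. Now use $0<r<m$ and the maximal inequality.
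\end{proof}

\section{Composition operators on spaces of dominating mixed smoothness}\label{main}

\subsection{Some generalities}

We say that $G:\re\to\re$ \emph{acts} on a function space $X$ if $G\circ f\in X$ for every real-valued $f\in X$. No boundedness of the operator is assumed. For a space $Y$ on $\re$, the class $Y^\loc$ consists of all $G$ with $\chi G\in Y$ for every $\chi\in C_0^\infty(\re)$.

\begin{definition}
Let $0\le\mu<1$ and $t>0$. The Morrey space $L_{p,\mu}(\re)$ is normed by
\[
\|W|L_{p,\mu}\|:=\sup_U\Big(|U|^{-\mu}\int_U|W|^p\Big)^{1/p},
\]
where $U$ runs through all bounded intervals. The space $F^t_{p,q,\mu}(\re)$ consists of all tempered distributions $G$ such that $\|(2^{jt}G_j)_j\|_{\ell_q}\in L_{p,\mu}(\re)$.
\end{definition}

These are the Triebel--Lizorkin--Morrey spaces of \cite{TX,YSY}, and $F^t_{p,q,0}=F^t_{p,q}$. We shall use that the Hardy--Littlewood maximal operator is bounded on $L_{p,\mu}(\ell_q)$, see \cite{TX}.

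As in \cite{NS2}, $M(X)$ denotes the space of pointwise multipliers of $X$. The space $X_\unif$ is normed by $\sup_{\nu\in\zz^d}\|\psi(\cdot-\nu)g|X\|$, where $\psi\in C_0^\infty(\R)$ and $\sum_\nu\psi(\cdot-\nu)=1$.

\subsection{Algebras and composition operators}

We begin with products.

\begin{theorem}\label{algebra}
The space $\SF(\R)$ is a multiplication algebra if and only if $r>1/p$. In this case $M(\SF(\R))=\SF(\R)_\unif$ with equivalent norms.
\end{theorem}

\begin{remark}
The theorem was proved in \cite{NS1} for $q=p$, and for $q=2$ with $r\in\N$. Recently Nguyen \cite{Ng} obtained the algebra property for $0<p\le q\le\infty$, $r>1/p$, and for $S^r_pH(\R)$ with $r>\max(1/p,1-1/p)$. He left the case $q<p$ open. Theorem \ref{algebra} settles it for $1<q<p$, and in particular for all Sobolev spaces.
\end{remark}

Our main result is the following.

\begin{theorem}\label{comp}
Let $G:\re\to\re$ be continuous. Then $G$ acts on $\SF(\R)$ if and only if $G(0)=0$ and the respective condition below holds.
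\begin{itemize}
\item[\rm(i)] For $0<r\le1/p$: $G$ is linear.
\item[\rm(ii)] For $1/p<r<1$, and for $r=1$, $q=2$: $G\in W^d_\infty(\re)^\loc$.
\item[\rm(iii)] For $r>1$: $G\in W^d_\infty(\re)^\loc\cap F^{dr}_{p,q,\mu}(\re)^\loc$, where $\mu=\max(0,1-dp(r-1))$.
\end{itemize}
Under these conditions $\|G\circ f\|\le C(G,R)\,\|f\|$ whenever $\|f\|\le R$.
\end{theorem}

If $dr-1/p>d$, then $\mu=0$ and $F^{dr}_{p,q}(\re)\hookrightarrow W^d_\infty(\re)$. This gives the last line of \eqref{00}.

\begin{corollary}\label{cor}
Let $r>1+\frac1{dp}$. A continuous function $G$ acts on $\SF(\R)$ if and only if $G(0)=0$ and $G\in F^{dr}_{p,q}(\re)^\loc$.
\end{corollary}

\begin{remark}
(i) We are not aware of an earlier characterization for any of these spaces. Sufficient conditions for first order mixed derivatives, based on the formula of Fa\`a di Bruno, were given by Basu and Owen \cite{BO}.

(ii) The isotropic problem has a long history. Marcus and Mizel \cite{MM} treated $W^1_p$, and Bourdaud \cite{Bo} treated $W^n_p$, $n\ge2$. Dahlberg \cite{Da} discovered that only linear functions act on $W^n_p(\R)$ if $1+1/p<n<d/p$. The closest relative of Corollary \ref{cor} is the theorem of Bourdaud, Moussai and Sickel \cite{BMS}: for $s>1+1/p$, a function acts on $F^s_{p,q}(\re)$ if and only if it vanishes at $0$ and lies in $F^s_{p,q}(\re)^\loc$.

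(iii) The functions $|t|$ and $\max(t,0)$ act on none of the spaces in Theorem \ref{comp}. Let $\alpha>0$ not be an even integer. For $r>1+\frac1{dp}$ the function $|t|^\alpha$ acts if and only if $\alpha>dr-1/p$, by Corollary \ref{cor} and \cite[2.3.1]{RS}.

(iv) For $r=1$, $q\ne2$ we prove only the necessity of $G\in W^d_\infty(\re)^\loc$. Besov spaces with $q\neq p$ are not treated here.
\end{remark}

\subsection{Composition operators -- the local case}

Let $\Omega=(0,1)^d$. The space $\SF(\Omega)$ is defined by restriction and carries the quotient norm.

\begin{theorem}\label{local}
A continuous function $G$ acts on $\SF(\Omega)$ if and only if $G-G(0)$ satisfies the respective condition {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem \ref{comp}.
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Proof of the algebra property}

For $B\subset[d]$ and $n\in\N_0^B$ put $f^B_n:=\sum_{l:\,l_B=n}f^*_l$.

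\begin{lemma}\label{trace}
Let $r>1/p$. Then $\|(2^{r|n|}f^B_n(x))_n\|_{\ell_q}\lesssim\|\cd f(x_B,\cdot)|L_p(\re^{B^c})\|$ for all $x$.
\end{lemma}

\begin{proof}
For $j\in\N_0^{B^c}$ let $\Phi_j:=\|(2^{r|n|}f^*_{(n,j)})_n\|_{\ell_q}\le2^{-r|j|}\cd f$. By \eqref{P2}, $\Phi_j$ changes at most by a constant factor when $x_{B^c}$ moves in a box of volume $2^{-|j|}$. Hence $\Phi_j(x)\lesssim2^{|j|(1/p-r)}\|\cd f(x_B,\cdot)\|_p$. Now sum over $j$.
\end{proof}

The right-hand side depends on $x_B$ only, and its norm in $L_p(\re^B)$ is $\asymp\|f\|$. Products of such expressions over the blocks $B$ of a partition of $[d]$ can therefore be integrated by Fubini's theorem.

\medskip\noindent
{\bf Proof of Theorem \ref{algebra}.} {\it Step 1.} Write $fg=\sum_ku_k$, where $u_k$ is the sum of all $f_lg_{l'}$ with $\max(l_i,l_i')=k_i$ for every $i$. Then \eqref{ball} applies, and
\[
|u_k|\le\sum_{B\subset[d]}f^B_{k_B}\,g^{B^c}_{k_{B^c}} .
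\]
For $r>1/p$, Lemma \ref{trace} yields $\|fg\|\lesssim\|f\|\,\|g\|$. The necessity of $r>1/p$ follows from Theorem \ref{comp}(i) with $G(t)=t^2$.

{\it Step 2.} Let $r>0$, $\phi\in C_0^\infty(\R)$ and $g=\phi(\cdot-\nu)$. Then $|g_{l'}|\lesssim2^{-(r+1)|l'|}w_\nu$, where $w_\nu(x)=\prod_i(1+|x_i-\nu_i|)^{-2}$. Hence $|u_k|\lesssim w_\nu\sum_{l\le k}2^{-(r+1)|k-l|}|f_l|$, and \eqref{ball} gives $\|\phi(\cdot-\nu)f\|\lesssim\|w_\nu\cd f\|_p$. Consequently
\begin{equation}\label{smooth}
\sum_{\nu\in\zz^d}\|\phi(\cdot-\nu)f\|^p\lesssim\|f\|^p\qquad\text{for all } r>0 .
\end{equation}

{\it Step 3.} Let $r>1/p$ and $\phi=1$ on the support of $\psi$. The local means enlarge supports by a bounded amount, so Lemma \ref{means} implies
\[
\|gf\|^p\lesssim\sum_\nu\|\psi(\cdot-\nu)g\cdot\phi(\cdot-\nu)f\|^p .
\]
By Step 1 and \eqref{smooth}, this is $\lesssim\|g|\SF_\unif\|^p\|f\|^p$. The reverse embedding follows by applying a multiplier to the functions $\psi(\cdot-\nu)$. \qed

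\subsection{Proof of sufficiency in case $r\le1$}

Part (i) is trivial. If $r>1/p$ and $\|f\|\le R$, then $\|f\|_\infty\lesssim R$. So, here and for $r>1$, we may multiply $G$ by a cut-off function and assume that it has compact support. In case (ii) we may also assume that $G$ is smooth, by mollification and the Fatou property, because our constants depend only on $\|G|W^d_\infty\|$.

{\it Step 1.} Let $1/p<r<1$. We use a variant of Meyer's telescoping argument \cite{Me}. Fix $k\ne0$ and put $c=\{i:k_i\ge1\}$. For $\theta\in[0,1]^c$ define
\[
F_\theta:=\sum_l\Big(\prod_{i\in c:\ l_i>k_i}\theta_i\Big)f_l .
\]
We have $F_{(1,\ldots,1)}=f$. The fundamental theorem of calculus in each $\theta_i$ gives
\[
G(f)=\sum_{e\subset c}\int_{[0,1]^e}\Big(\prod_{i\in e}\frac{\partial}{\partial\theta_i}\Big)G(F_\theta)\,d\theta_e,\qquad\text{where }\theta_i=0\text{ for } i\in c\setminus e .
\]
Fix $e$. Put $X_i=\partial/\partial\theta_i$ for $i\in e$, $X_i=2^{-k_i}\partial/\partial x_i$ for $i\in c\setminus e$, and $X^B=\prod_{i\in B}X_i$. The $k$-th block of a function $u$ is dominated by $\cm(X^{c\setminus e}u)$. By the chain rule,
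\[
X^cG(F_\theta)=\sum_\pi G^{(|\pi|)}(F_\theta)\prod_{B\in\pi}X^BF_\theta ,
\]
where $\pi$ runs through the partitions of $c$ and $|\pi|$ is the number of blocks. By \eqref{P1},
\[
|X^BF_\theta|\lesssim h^B_{k_B}:=\sum_{n\in\N_0^B}f^B_n\prod_{i\in B}\min(1,2^{n_i-k_i}).
\]
Adding the indices with $k_i=0$ to $B$ does not change $h^B_{k_B}$. Hence
\[
|(G\circ f)_k|\lesssim\sum_\pi\cm\Big(\prod_{B\in\pi}h^B_{k_B}\Big),
\]
where now $\pi$ runs through the partitions of $[d]$. This also holds for $k=0$, since $|G(f)|\lesssim|f|$. As $0<r<1$, we have $\|(2^{r|n|}h^B_n)_n\|_{\ell_q}\lesssim\|(2^{r|n|}f^B_n)_n\|_{\ell_q}$. The maximal inequality and Lemma \ref{trace} give
\begin{equation}\label{low}
\|G\circ f\|\lesssim\|G|W^d_\infty\|\,(\|f\|+\|f\|^d).
\end{equation}

{\it Step 2.} Let $r=1$, $q=2$. By density and the Fatou property we may take $f$ smooth. Write $\partial^B=\prod_{i\in B}\partial_i$. For $\emptyset\ne c\subset[d]$ we have $\partial^cG(f)=\sum_\pi G^{(|\pi|)}(f)\prod_{B\in\pi}\partial^Bf$, with $\pi$ running through the partitions of $c$. For $B\subset B'$, the inequality $\|u\|_\infty\lesssim\|u\|_p+\|u'\|_p$ in the variables outside $B'$ gives
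\[
|\partial^Bf(x)|\lesssim\sum_{b\subset[d]}\|\partial^bf(x_{B'},\cdot)\|_p .
\]
Enlarge one block of $\pi$ so as to obtain a partition of $[d]$. Then Fubini's theorem yields \eqref{low}. \qed

\subsection{Algebras of functions which are smooth at one point}

From here up to the end of Subsection \ref{suff} let $r>1$. Fix $\gamma$ with $\max(\frac1p,\frac12)<\gamma<1$. We need a multiparameter version of the pointwise classes of Calder\'on and Zygmund \cite{CZ}.

Let $X$ be a Banach space and let $u:[-1,1]\to X$ be bounded. For $k\in\N_0$, let $P_ku$ be the polynomial of degree less than $m$ which interpolates $u$ at $m$ equidistant points of $[-2^{-k},2^{-k}]$. Let $E_k(u)$ be the supremum of $\|u-P_ku|X\|$ on this interval. Up to a constant, $E_k(u)$ is the error of best approximation by such polynomials. For $\omega\ge1$ the space $T_\omega(X)$ is defined by
\[
[u]:=\|(2^{kr}E_k(u))_{k\ge0}\|_{\ell_q},\qquad \|u|T_\omega\|:=\sup_z\|u(z)|X\|+\omega^{-r}[u].
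\]
We say that $w$ \emph{vanishes of order} $\beta$ in the following three cases:
\begin{itemize}
\item $\beta=0$, with no condition on $w$;
\item $\beta=1$ and $w(0)=0$;
\item $\beta=1+\gamma$, $r\ge2$ and $w(0)=w'(0)=0$.
\end{itemize}
In each case $\beta<r$.

\begin{lemma}\label{T1}
{\rm(i)} Let $\|u|T_1\|\le1$. Then $u$ is differentiable at $0$, and $\|u'(0)|X\|\lesssim1$. Let $b_k$ be the supremum of $\|u(z)-u(0)-u'(0)z|X\|$ over $|z|\le2^{-k}$. Then $\|(2^{kr}b_k)_k\|_{\ell_q}\lesssim1$ if $r<2$, and $b_k\lesssim2^{-k(1+\gamma)}$ if $r\ge2$.

{\rm(ii)} Let a bilinear product $X\times Y\to Z$ of norm at most $1$ be given, and let $\Xi\ge1$. If $u\in T_{\Xi\omega}(X)$, and $w\in T_\omega(Y)$ vanishes of order $\beta$, then
\[
[uw]\lesssim\omega^r\,\Xi^{r-\beta}\,\|u|T_{\Xi\omega}\|\,\|w|T_\omega\|.
\]
\end{lemma}

\begin{proof}
{\it Step 1.} Put $P_{-1}=0$, $\varepsilon_0=\sup\|u|X\|$ and $\varepsilon_l=E_{l-1}(u)+E_l(u)$ for $l\ge1$. Then $\|(2^{lr}\varepsilon_l)_l\|_{\ell_q}\lesssim1$. The coefficient of $z^a$ in $(P_l-P_{l-1})u$ has norm $\lesssim2^{la}\varepsilon_l$. The constant coefficients sum to $u(0)$. Since $r>1$, the linear ones sum to a vector $u'(0)$ of norm $\lesssim1$. Therefore
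\[
b_k\lesssim\sum_l\min(2^{2(l-k)},2^{l-k})\,\varepsilon_l ,
\]
and (i) follows.

{\it Step 2.} We prove (ii) for $\omega=\Xi=1$, with both norms at most $1$. Let $\varepsilon'_l$ belong to $w$. On $[-2^{-k},2^{-k}]$ we have $\|uw-P_ku\,P_kw|Z\|\lesssim\varepsilon_k+\varepsilon'_k$. The terms of degree at least $m$ in $P_ku\,P_kw$ are bounded there by a multiple of
\[
\sum_{l,l'\le k}2^{m(\max(l,l')-k)}\varepsilon_l\varepsilon'_{l'}\lesssim\sum_{l\le k}2^{m(l-k)}(\varepsilon_l+\varepsilon_l').
\]
As $m>r$, we obtain $[uw]\lesssim1$.

{\it Step 3.} In general, let again both norms be at most $1$. Choose $t=2^{-j}$ with $t\le(\Xi\omega)^{-1}<2t$. Part (i), after rescaling, gives $\|w(z)|Y\|\lesssim(\omega|z|)^\beta$ for $|z|\lesssim1/\omega$. For larger $z$ this bound is trivial. Hence $\|u(t\cdot)|T_1\|\le1$ and $\|w(t\cdot)|T_1\|\lesssim\Xi^{-\beta}$. By Step 2, the indices $k\ge j$ contribute $\lesssim t^{-r}\Xi^{-\beta}$ to $[uw]$. For $k<j$ we use $E_k(uw)\lesssim(\omega2^{-k})^\beta$. Since $\beta<r$, these indices contribute $\lesssim t^{-r}\Xi^{-\beta}$ as well.
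\end{proof}

For $\omega=(\omega_1,\ldots,\omega_n)\in[1,\infty)^n$, let $T_\omega$ be the space of continuous functions on $[-1,1]^n$ with finite norm in $T_{\omega_1}(T_{\omega_2}(\cdots T_{\omega_n}(\C)))$. By Lemma \ref{T1}(ii) and induction, $T_\omega$ is a Banach algebra, with a constant independent of $\omega$. The operator $\Pi_i$ which sets $z_i=0$ is a contraction on $T_\omega$. For functions on $[-1,1]^n$ we abbreviate $\langle u\rangle:=\ck^{[n]}u(0)$.

\begin{lemma}\label{T2}
Let $\Xi\ge1$.

{\rm(i)} If $v$ is real, $\|v|T_\omega\|\le R$ and $\xi\in[-\Xi,\Xi]$, then $\|\ex{\xi v}|T_{\Xi\omega}\|\le C(R)$.

{\rm(ii)} If $w$ vanishes of order $\beta_i$ in the variable $z_i$, $i=1,\ldots,n$, then
\[
\langle uw\rangle\lesssim\|u|T_{\Xi\omega}\|\,\|w|T_\omega\|\prod_{i=1}^n\omega_i^r\,\Xi^{r-\beta_i}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. Write $\omega=(\omega_1,\omega')$ and $X=T_{\Xi\omega'}$, with $X=\C$ if $n=1$. We regard all functions as vector-valued functions of $z_1$.

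(i) By the induction hypothesis, $\|\ex{\xi v(z_1)}|X\|\le C(R)$ for every $z_1$. Choose $t=2^{-j}$ with $t\le(\Xi\omega_1)^{-1}<2t$. The indices $k<j$ contribute at most $C(R)t^{-r}$ to $[\ex{\xi v}]$.

Let $\tilde v=\xi(v(t\cdot)-v(0))$. By Lemma \ref{T1}(i) we have $\|v(z_1)-v(0)|T_{\omega'}\|\lesssim R\omega_1|z_1|$. The norm of $X$ is at most that of $T_{\omega'}$, so $\|\tilde v|T_1(X)\|\lesssim R$. The exponential series in the algebra $T_1(X)$ now bounds $\ex{\xi v(t\cdot)}=\ex{\xi v(0)}\ex{\tilde v}$. Thus the indices $k\ge j$ also contribute at most $C(R)t^{-r}$.

(ii) Let $Y$ be the subspace of $T_{\omega'}$ defined by the vanishing conditions in $z_2,\ldots,z_n$. By the induction hypothesis, the product
\[
X\times Y\to\ell_q(\N^{n-1}),\qquad (u,w)\mapsto\big(2^{r|k|}K^{[n-1]}_k(uw)(0)\big)_k ,
\]
has norm $\lesssim\prod_{i\ge2}\omega_i^r\Xi^{r-\beta_i}$. Since $K$ annihilates polynomials of degree less than $m$, Minkowski's inequality gives $\langle uw\rangle\lesssim[uw]$, where the bracket refers to this product. Now apply Lemma \ref{T1}(ii).
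\end{proof}

\subsection{An inequality for changes of variables}

The next lemma is where the Morrey condition enters, and where $d\ge2$ is essential. Changing variables on pieces where the inner function is monotone is a familiar device in this subject, cf.\ \cite{Bo,BMS}. Hypothesis \eqref{haj} says that $A$ is a fractional gradient of $a'$ in the sense of Haj\l asz \cite{Ha}.

\begin{lemma}\label{change}
Let $0<\sigma<1$, let $I_0$ be a unit interval, and let $a:I_0\to[-R,R]$ be absolutely continuous. Let $A\in L_p(I_0)$ be positive. Suppose that on every dyadic subinterval $I$ its mean $A_I$ satisfies $A_I\le C_0\operatorname{ess\,inf}_IA$. Suppose also that, outside a null set,
\begin{equation}\label{haj}
|a'(x)|\le A(x),\qquad|a'(x)-a'(y)|\le|x-y|^\sigma(A(x)+A(y)).
\end{equation}
Let $W\ge0$ be a Borel function with $\int_UW^p\le|U|^{1-d\sigma p}$ for all intervals $U$ of length at most $3R$. Put $V=|a'|\,(|a'|/A)^{1/\sigma}$. Then
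\[
\int_{I_0}\big(A\,V^{d\sigma}\,W(a)\big)^p\,dx\lesssim\int_{I_0}A^p\,dx .
\]
\end{lemma}

\begin{proof}
{\it Step 1. Selection of intervals.} The intervals $I,J$ below are dyadic. Let $\lambda_I$ be the mean of $a'$ over $I$, and put $\delta_I=|I|^\sigma A_I$. By \eqref{haj}, the mean of $|a'-\lambda_I|$ over $I$ is at most $2\delta_I$. Hence $|\lambda_J-\lambda_I|\le4\delta_I$ for each child $J$ of $I$.

We may discard a null set, including the dyadic points, as well as the set where $a'=0$. For a remaining point $x$ put $\lambda=|a'(x)|$ and $\rho=(\lambda/A(x))^{1/\sigma}\le1$. Call $I\ni x$ \emph{admissible} if
\[
\delta_J\le c\lambda\min(|J|/\rho,\rho/|J|)^{\sigma/2}\qquad\text{for all } J \text{ with } x\in J\subset I .
\]
Here $c=c(\sigma)$ is so small that the right-hand sides, summed over all dyadic lengths, give at most $\lambda/40$. If $I$ is admissible, then
\begin{equation}\label{stable}
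|\lambda_J-a'(x)|\le\lambda/5\qquad\text{if } x\in J\subset I,\text{ or if } J \text{ is a child of such an interval}.
\end{equation}

Since $\delta_J\le C_0\lambda(|J|/\rho)^\sigma$, every $I\ni x$ with $|I|\le c_1\rho$ is admissible, for some $c_1>0$. The interval $I_0$ is not admissible, because $\delta_{I_0}\ge|\lambda_{I_0}|$. Let $I=I(x)$ be the largest admissible interval, and define $n=n(x)$ by $2^n\rho\le|I|<2^{n+1}\rho$. Then $n\ge-n_0$ for a constant $n_0$.

The parent $\hat I$ of $I$ violates the defining inequality, and $\delta_{\hat I}\le2C_0\delta_I$. Therefore
\begin{equation}\label{size}
|\lambda_I|\asymp\lambda,\qquad\delta_I\asymp2^{-n\sigma/2}|\lambda_I|,\qquad\delta_I\le|\lambda_I|/32 .
\end{equation}

{\it Step 2. One interval.} Let $E=E_{I,n}$ be the set of all $x$ with $I(x)=I$ and $n(x)=n$. Let $x<y$ belong to $E$. Up to a null set, $[x,y]$ is the union of its maximal dyadic subintervals $J$. The parent of each such $J$ lies in $I$ and contains $x$ or $y$. So \eqref{stable} gives $|\lambda_J-\lambda_I|\le|\lambda_I|/2$, and hence
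\[
\tfrac12|\lambda_I|\,|y-x|\le|a(y)-a(x)|\le\tfrac32|\lambda_I|\,|y-x| .
\]
Thus $a(E)$ lies in an interval of length $\frac32|\lambda_I||I|\le3R$, and
\[
\int_EW(a)^p\lesssim|\lambda_I|^{-1}(|\lambda_I||I|)^{1-d\sigma p}.
\]
On $E$ we have $V\asymp2^{-n}|\lambda_I||I|$ and $A\asymp2^{n\sigma}|\lambda_I||I|^{-\sigma}\asymp2^{3n\sigma/2}A_I$. Since $d\ge2$ and $n\ge-n_0$, it follows that
\begin{equation}\label{one}
\int_E\big(A\,V^{d\sigma}W(a)\big)^p\lesssim2^{-n\sigma p(d-3/2)}A_I^p|I|\lesssim2^{-n\sigma p/2}A_I^p|I| .
\end{equation}

{\it Step 3. Summation.} Fix $n$. For each $I$ with $E_{I,n}\ne\emptyset$ put
\[
F_I=\{y\in I:\ |a'(y)-\lambda_I|\le|\lambda_I|/4,\ A(y)\le4A_I\}.
\]
By \eqref{size} and Chebyshev's inequality, $|F_I|\ge|I|/2$. For almost every $y\in F_I$ we have $A(y)\asymp A_I$ and $|a'(y)|/A(y)\asymp2^{n\sigma/2}|I|^\sigma$. So $y$ determines $|I|$ up to a constant factor, and the sets $F_I$ have bounded overlap. Hence $\sum_IA_I^p|I|\lesssim\int A^p$. It remains to sum \eqref{one} over $I$ and $n$.
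\end{proof}

\subsection{Proof of sufficiency in case $r>1$}\label{suff}

Let $f\ne0$ be real with $\|f\|\le R$. Let $G\in W^d_\infty\cap F^{dr}_{p,q,\mu}$ have compact support, with $G(0)=0$. Constants may depend on $G$ and $R$. We put
\[
\sigma:=r-1\quad\text{if } r<2,\qquad\qquad\sigma:=\gamma\quad\text{if } r\ge2 .
\]

{\it Step 1. Properties of $G$.} Let $G_j^*(u)=\sup_z|G_j(u+z)|/(1+2^j|z|)$ and $W:=\|(2^{jdr}G_j^*)_j\|_{\ell_q}$. By the maximal inequality, $W\in L_{p,\mu}$. If $d\sigma p<1$, then $\mu=1-d\sigma p$, and otherwise $\mu=0$. In both cases
\begin{equation}\label{morrey}
\int_UW^p\lesssim|U|^{1-d\sigma p}\qquad\text{for intervals of bounded length}.
\end{equation}
Away from the support of $G$, the blocks $G_j$ decay rapidly in $j$ and in the distance. Hence $\|G_j\|_{\bar p}\lesssim2^{-jdr}$ for $\bar p=\min(p,2)$. The inequalities of H\"older and Hausdorff--Young give $\|\cf G_j\|_1\lesssim2^{j(1/\bar p-dr)}$. Since $\gamma>1/\bar p$,
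\begin{equation}\label{fourier}
\int_\re|\cf G(\xi)|\,(1+|\xi|)^{dr-\gamma}\,d\xi<\infty .
\end{equation}

{\it Step 2. Majorants for $f$.} Let $Q$ be a cube of the unit lattice, $Q^*$ the concentric cube of side $5$, and $\eta:=\|\cd f|L_p(Q^*)\|$. Then $0<\eta\lesssim R$ and $\sum_Q\eta^p\lesssim\|f\|^p$. By Lemma \ref{means} and $|G(f)|\lesssim|f|$, it suffices to prove
\begin{equation}\label{goal}
\|\ck^e(G\circ f)|L_p(Q)\|\lesssim\eta\qquad\text{for all } e\ne\emptyset .
\end{equation}

For $x\in Q$ and $e\subset[d]$ define
\[
N_e(x_e):=\eta+\int_{Q^*_{e^c}}\cd f(x_e,y)\,dy ,\qquad\text{so that}\quad\|N_e|L_p(Q_e)\|\lesssim\eta .
\]
Let $v(z):=f(x+z)$ for $z\in[-1,1]^d$. For $k\in\N_0^e$, let $E^e_k(v)$ be the supremum of $|\prod_{i\in e}({\rm Id}-P_{k_i})v|$ over all $z$ with $|z_i|\le2^{-k_i}$ for $i\in e$. Here $P_{k_i}$ acts on $z_i$. We use \eqref{P1} in the variables $i\in e$, and we average \eqref{P2} in the others. This gives
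\[
E^e_k(v)\lesssim\sum_l\ \prod_{i\in e}\min(2^{m(l_i-k_i)},2^{l_i-k_i})\ 2^{|l_{e^c}|}\int_{Q^*_{e^c}}f^*_l(x_e,y)\,dy .
\]
Since $1<r<m$, the inequalities of Minkowski and Young yield
\begin{equation}\label{Ne}
\|(2^{r|k|}E^e_k(v))_k\|_{\ell_q}\lesssim N_e(x_e).
\end{equation}

We draw two conclusions from \eqref{Ne}. For the first, let $N_{e,i}$ be the $L_p$-norm of $N_e$ with respect to the variables $x_j$, $j\in e$, $j>i$, taken over $Q$. Thus $N_{e,d}=N_e$ and $N_{e,0}\lesssim\eta$. Put
\[
\omega_i^r:=1+\sum_{e\ni i}\frac{N_{e,i}}{N_{e,i-1}},\qquad\ca:=\prod_{i=1}^d\omega_i^r .
\]
The function $\omega_i$ depends only on $x_1,\ldots,x_i$, and $\int\omega_i^{rp}\,dx_i\lesssim1$. Integrating in the order $x_d,\ldots,x_1$, we find $\|\ca|L_p(Q)\|\lesssim1$. Also $N_e\lesssim\eta\prod_{i\in e}\omega_i^r$, by telescoping. The iterated norm of $v$ is at most $\sum_e\prod_{i\in e}\omega_i^{-r}$ times the left-hand side of \eqref{Ne}. Hence
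\begin{equation}\label{vT}
\|v|T_\omega\|\lesssim\eta\qquad\text{for almost every } x\in Q .
\end{equation}

For the second conclusion put
\[
\lambda_i:=\partial_if(x),\qquad b_i(t):=f(x+t{\bf e}_i)-f(x)-\lambda_it,\qquad b_{i,k}:=\sup_{|t|\le2^{-k}}|b_i(t)| .
\]
Fix $1<p_0<p$, and let $A_i(x_i)$ be a large multiple of $(\cm(N_{\{i\}}^{p_0}))^{1/p_0}$, where $N_{\{i\}}$ is extended by zero. Then $\|A_i\|_p\lesssim\eta$. By \cite{CR}, $A_i$ is a Muckenhoupt $A_1$ weight, so it satisfies the condition on means in Lemma \ref{change}. From \eqref{Ne} and Lemma \ref{T1}(i) we obtain
\begin{equation}\label{taylor}
|\lambda_i|\le A_i,\qquad|b_i(t)|\le A_i|t|^{1+\sigma}\quad(|t|\le1),\qquad\|(2^{kr}b_{i,k})_k\|_{\ell_q}\le A_i\quad\text{if } r<2 .
\end{equation}
If $r\ge2$, then moreover $|\lambda_i|\lesssim\eta$. Indeed, $r>1+1/p$ in this case, and \eqref{P1}, \eqref{P2} give $|\partial_if_l(x)|\lesssim2^{l_i+|l|(1/p-r)}\eta$.

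Finally, let
\[
V_i:=|\lambda_i|\,(|\lambda_i|/A_i)^{1/\sigma},\qquad V:=\max_iV_i,\qquad\text{so that}\quad|\lambda_i|^{1+\sigma}\le V^\sigma A_i .
\]
Choosing $t=(|\lambda_i|/(2A_i))^{1/\sigma}$ in \eqref{taylor} shows that $V\lesssim\|f\|_\infty\lesssim1$.

{\it Step 3. Reduction to a sum of functions of one variable.} Define
\[
v_0(z):=f(x)+\sum_{i=1}^d\big(\lambda_iz_i+b_i(z_i)\big)\quad\text{if } r<2,\qquad v_0(z):=f(x)+\sum_{i=1}^d\lambda_iz_i\quad\text{if } r\ge2 .
\]
The difference $v-v_0$ is the sum of the functions
\[
\prod_{i\in e}({\rm Id}-\Pi_i)\prod_{i\notin e}\Pi_i\,v,\qquad e\subset[d]\text{ with at least two elements},
\]
and, if $r\ge2$, of the functions $b_i(z_i)$. By \eqref{vT}, each of them has norm $\lesssim\eta$ in $T_\omega$. For each of them the orders of vanishing add up to at least $1+\gamma$.

Let $\xi\in\re$ and $\Xi=1+|\xi|$. We have
\[
\ex{\xi v}-\ex{\xi v_0}={\rm i}\xi\int_0^1\ex{\xi(v_0+\theta(v-v_0))}(v-v_0)\,d\theta .
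\]
Both parts of Lemma \ref{T2} therefore give $\langle\ex{\xi v}-\ex{\xi v_0}\rangle\lesssim\eta\,\ca\,\Xi^{dr-\gamma}$. Fourier inversion and \eqref{fourier} yield
\begin{equation}\label{red}
\ck^{[d]}(G\circ f)(x)\le\langle G\circ v_0\rangle+C\eta\,\ca(x).
\end{equation}

Now let $\emptyset\ne e\ne[d]$, and fix $i\in e$. We apply the same argument to the restriction of $v$ to the variables in $e$, with $\Pi_iv$ in place of $v_0$. The local means annihilate $\ex{\xi\Pi_iv}$, and $v-\Pi_iv$ vanishes of order $1$ in $z_i$. Hence
\[
\ck^e(\ex{\xi f})(x)\lesssim\eta\,\ca\,\Xi^{(d-1)r}\le\eta\,\ca\,\Xi^{dr-\gamma}.
\]
By \eqref{fourier}, this proves \eqref{goal} for $e\ne[d]$.

{\it Step 4. A pointwise estimate for the sum.} We claim that
\begin{equation}\label{model}
\langle G\circ v_0\rangle\lesssim\big(1+V^{d\sigma}W(f(x))\big)\prod_{i=1}^dA_i .
\end{equation}
In this step we replace $b_i$ by $0$ if $r\ge2$. Put $u_0=f(x)$ and
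\[
L_{i,k}H(u):=\int K(y)\,H\big(u+\lambda_i2^{-k}y+b_i(2^{-k}y)\big)\,dy .
\]
These are convolution operators, so they commute with differentiation and do not enlarge the spectrum. Clearly
\[
\langle G\circ v_0\rangle=\|(2^{r|k|}L_{1,k_1}\cdots L_{d,k_d}G(u_0))_{k\in\N^d}\|_{\ell_q}.
\]

{\it Substep 4.1. One operator.} Let $H$ be bounded with spectrum in $[-2^{j+1},2^{j+1}]$. Put
\[
\|H\|_*:=\sup_u\frac{|H(u)|}{1+2^j|u-u_0|},\qquad\vartheta_i(j,k):=2^jb_{i,k}+\min(\tau,\tau^m),\qquad\tau:=2^{j-k}|\lambda_i| .
\]
Then
\begin{equation}\label{L}
\|L_{i,k}H\|_\infty\lesssim2^{-j}\vartheta_i(j,k)\,\|H'\|_\infty,\qquad\|L_{i,k}H\|_*\lesssim\vartheta_i(j,k)\,\|H\|_* .
\end{equation}
For the first inequality, remove $b_i$ by the mean value theorem. Then use Taylor's formula of order $1$ or $m$, the moments of $K$, and Bernstein's inequality. If $\tau+2^jb_{i,k}\le1$, the same argument proves the second inequality, because $\|H'\|_*\lesssim2^j\|H\|_*$. Otherwise we use the trivial bound $\|L_{i,k}H\|_*\lesssim(1+\tau+2^jb_{i,k})\|H\|_*$, in which the factor is $\lesssim\vartheta_i(j,k)$.

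Let $\Gamma(y):=\min(y^{1-r},y^{m-r})$, so that $\sum_{k\in\zz}\Gamma(2^ky)\lesssim1$. For any positive $\Lambda_i\ge|\lambda_i|$ we have
\begin{equation}\label{theta}
2^{rk}\vartheta_i(j,k)\le2^j2^{rk}b_{i,k}+2^{jr}\Lambda_i^r\,\Gamma(2^{j-k}\Lambda_i).
\end{equation}
Put $g_j:=2^{jdr}G_j^*(u_0)$. The matrix $\big(\prod_i\Gamma(2^{j-k_i}\Lambda_i)\big)_{k,j}$ has bounded row and column sums. Hence
\begin{equation}\label{schur}
\Big\|\Big(\sum_jg_j\prod_i\Gamma(2^{j-k_i}\Lambda_i)\Big)_k\Big\|_{\ell_q}\lesssim\|g\|_{\ell_q}=W(u_0).
\end{equation}

{\it Substep 4.2. The case $r\ge2$.} If some $\lambda_i$ vanishes, then $\langle G\circ v_0\rangle=0$. Otherwise take $\Lambda_i=|\lambda_i|$ and write $G=\sum_jG_j$. By \eqref{L}--\eqref{schur},
\[
\langle G\circ v_0\rangle\lesssim W(u_0)\prod_i|\lambda_i|^r .
\]
Since the $\lambda_i$ are bounded, $|\lambda_i|^r\lesssim|\lambda_i|^{1+\sigma}\le V^\sigma A_i$. This proves \eqref{model}.

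{\it Substep 4.3. The case $r<2$.} Here $r=1+\sigma$. If $V=0$, then $\|L_{i,k}H\|_\infty\lesssim b_{i,k}\|H'\|_\infty$ for every Lipschitz function $H$. So \eqref{model} follows from \eqref{taylor} and $G^{(d)}\in L_\infty$.

Let $V>0$. Choose $J\in\N_0$ with $1\le2^JV\lesssim1$, and take $\Lambda_i^r=V^\sigma A_i$. We split $G$ at the level $J$.

The function $H=\sum_{j\le J}G_j$ satisfies $\|H^{(d)}\|_\infty\lesssim1$. By \eqref{theta} and \eqref{taylor},
\[
\|(2^{rk}2^{-J}\vartheta_i(J,k))_k\|_{\ell_q}\lesssim A_i+(2^JV)^\sigma A_i\lesssim A_i .
\]
We apply the first inequality in \eqref{L} $d$ times. This gives $\langle H\circ v_0\rangle\lesssim\prod_iA_i$.

For $j>J$ put $c_{i,k}=2^{rk}b_{i,k}/A_i$, so that $\|(c_{i,k})_k\|_{\ell_q}\le1$. Then \eqref{theta} gives
\[
2^{rk}\vartheta_i(j,k)\le2^{jr}V^\sigma A_i\,\big(2^{-\sigma(j-J)}c_{i,k}+\Gamma(2^{j-k}\Lambda_i)\big).
\]
By the second inequality in \eqref{L}, the contribution of $\sum_{j>J}G_j$ is at most a multiple of
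\[
V^{d\sigma}\prod_iA_i\ \Big\|\Big(\sum_{j>J}g_j\prod_i\big(2^{-\sigma(j-J)}c_{i,k_i}+\Gamma(2^{j-k_i}\Lambda_i)\big)\Big)_k\Big\|_{\ell_q}.
\]
Expand the product. The term containing only factors $\Gamma$ is covered by \eqref{schur}. Every other term has norm $\lesssim\sum_{j>J}2^{-\sigma(j-J)}g_j\lesssim W(u_0)$. This proves \eqref{model}.

{\it Step 5. Integration.} We have $\|\prod_iA_i|L_p(Q)\|\lesssim\eta^d$ and $V^{d\sigma}\le\sum_iV_i^{d\sigma}$. Fix $i$, freeze the other variables, and consider $a(x_i)=f(x)$. Since $r>1$, this function is absolutely continuous on almost every such line.

Adding the Taylor estimates \eqref{taylor} at two points of the line gives \eqref{haj} with $A=A_i$. By Lemma \ref{change} and \eqref{morrey},
\[
\int_{Q_{\{i\}}}\big(A_iV_i^{d\sigma}W(f(x))\big)^p\,dx_i\lesssim\eta^p .
\]
The remaining factors $A_j$ do not depend on $x_i$. Hence the right-hand side of \eqref{model} has norm $\lesssim\eta^d\lesssim\eta$ in $L_p(Q)$. Together with \eqref{red}, this proves \eqref{goal} for $e=[d]$. \qed

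\subsection{Proof of necessity}

If $G$ acts on $\SF(\R)$, then $G(0)=0$, because $G\circ0\in L_p$. Also $G$ acts on $\SF(\Omega)$, as real functions have real extensions. From now on we assume only that $G$ acts on $\SF(\Omega)$.

{\it Step 1. Boundedness on a ball.} This is the classical argument of Katznelson, cf.\ \cite[Chapter 5]{RS}. Let $t_0\in\re$. We claim that there are a cube $Q_0$ and constants $c,C>0$ such that
\begin{equation}\label{katz}
\|G(t_0+g)-G(t_0)\|\le C\qquad\text{for all real } g\in C_0^\infty(Q_0)\text{ with }\|g\|\le c .
\end{equation}
Take cubes $Q_n$ whose doubles are disjoint and lie in $\Omega$. Take $\chi_n\in C_0^\infty(2Q_n)$ equal to $1$ on $Q_n$. By \eqref{smooth}, $\chi_n$ has a finite multiplier norm $M_n$.

If the claim fails, there are $g_n\in C_0^\infty(Q_n)$ with $\|g_n\|\le2^{-n}$ and $\|G(t_0+g_n)-G(t_0)\|\ge nM_n$. Let $u\in\SF(\R)$ extend $G(t_0+\sum_ng_n)-G(t_0)$ from $\Omega$. Then $\chi_nu=G(t_0+g_n)-G(t_0)$, so $\|u\|\ge n$ for all $n$. This contradiction proves the claim.

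After a translation we may assume that $Q_0\supset[-3\kappa,3\kappa]^d$ for some $\kappa\in(0,1)$. Fix $\chi\in C_0^\infty(-2\kappa,2\kappa)$ equal to $1$ on $[-\kappa,\kappa]$. Below we use the elementary inequality
\begin{equation}\label{gn}
\|a|F^r_{p,q}(\re)\|\lesssim\|a\|_p^{1-r/m}\,\|a|W^m_p\|^{r/m}.
\end{equation}

{\it Step 2. The case $r\le1/p$.} Let $b=N^{-1}\sum_{n=1}^N\chi(2^n\cdot)$. Its blocks satisfy
\[
|b_l(x)|\lesssim N^{-1}\min(1,2^{N-l})(1+2^l|x|)^{-2}.
\]
Hence $\beta:=\|b|F^r_{p,q}\|\lesssim N^{1/p-1}$, which tends to $0$ as $N\to\infty$. Moreover $b=1$ on $[-2\ell,2\ell]$, where $\ell=2^{-N-1}\kappa$.

Let $\phi$ be smooth and $2$-periodic, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ on $[\frac34,\frac54]$. Put $a(x)=\chi(\kappa x/\ell)\,\phi(2^nx)$ with $2^n\ell\ge10$. By \eqref{gn}, $\|a|F^r_{p,q}\|\lesssim S:=2^{nr}\ell^{1/p}$. For the least admissible $n$ we have $S\lesssim\ell^{1/p-r}\le1$. So for large $N$ we can choose $n$ such that $S\asymp1/\beta$ and such that
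\[
g(x)=\varepsilon\,\big(a(x_1)b(x_2)+b(x_1)a(x_2)\big)\prod_{j\ge3}\chi(x_j)
\]
satisfies $\|g\|\le c$ for all $0<\varepsilon\le1$.

Consider the mixed first difference of $G(t_0+g)$ in $x_1,x_2$, with both steps equal to $2^{-n}$. On a set of measure $\gtrsim\ell^2$ it equals
\[
\Delta^2_\varepsilon G(t_0)=G(t_0+2\varepsilon)-2G(t_0+\varepsilon)+G(t_0).
\]
Now \eqref{diff} and \eqref{katz} give $|\Delta_\varepsilon^2G(t_0)|\lesssim S^{-2}\asymp\beta^2$. Letting $N\to\infty$, we get $\Delta^2_\varepsilon G(t_0)=0$. As $t_0$ and $\varepsilon$ are arbitrary and $G$ is continuous, $G$ is affine.

{\it Step 3. The derivative of order $d$.} Let $r>1/p$ and $\phi\in C_0^\infty(\re)$. Put
\[
g(x)=(t-t_0)\prod_j\chi(x_j)+\varepsilon\sum_i\phi(x_i/\delta)\prod_{j\ne i}\chi(x_j).
\]
By \eqref{gn}, $\|g\|\lesssim|t-t_0|+\varepsilon\delta^{1/p-r}$ for $\delta\le1$. So for $t$ near $t_0$ and small $\varepsilon$ we can choose $\delta=2^{-n}$ such that \eqref{katz} applies and
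\begin{equation}\label{delta}
\delta^{r-1/p}\asymp\varepsilon .
\end{equation}
On $[-\kappa,\kappa]^d$ we have $G(t_0+g(x))=G(t+\varepsilon\sum_i\phi(x_i/\delta))$.

Choose $\phi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$, and let $h=(\delta,\ldots,\delta)$. Then $\Delta_h^{m,[d]}G(t_0+g)=\pm\Delta^d_\varepsilon G(t)$ on $[-\delta/4,\delta/4]^d$. By \eqref{diff} and \eqref{delta},
\[
|\Delta^d_\varepsilon G(t)|\lesssim\delta^{d(r-1/p)}\asymp\varepsilon^d .
\]
Letting $\varepsilon\to0$, we see that $G^{(d)}$ is bounded near $t_0$. Thus $G\in W^d_\infty(\re)^\loc$.

{\it Step 4. The Morrey condition.} Let $r>1$. Smooth functions act on $\SF(\Omega)$ by Subsection \ref{suff}, and this space is an algebra. Hence the product of $G$ with any cut-off function acts as well. So we may assume that $G$ has compact support. Put
\[
H_j(u):=\int_{\R}G\Big(u+2^{-j}\sum_iy_i\Big)\prod_iK(y_i)\,dy,\qquad j\in\N .
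\]

Use the function $g$ of Step 3, now with $\phi(z)=z$ on $[-2,2]$ and with $\varepsilon=2^{-\nu}$. For $x\in[-\delta,\delta]^d$ and $k=(n+l,\ldots,n+l)$, $l\ge0$, we have
\[
K^{[d]}_kG(t_0+g)(x)=H_{\nu+l}\Big(t+\frac\varepsilon\delta\sum_ix_i\Big).
\]
The map $x\mapsto t+\frac\varepsilon\delta\sum_ix_i$ sends Lebesgue measure on $[-\delta,\delta]^d$ to a measure with density $\gtrsim\delta^d/\varepsilon$ on $U=[t-\varepsilon,t+\varepsilon]$. Lemma \ref{means} and \eqref{katz} give
\[
\frac{\delta^d}{\varepsilon}\Big(\frac\varepsilon\delta\Big)^{drp}\int_U\|(2^{jdr}H_j(u))_{j\ge\nu}\|_{\ell_q}^p\,du\lesssim1 .
\]
By \eqref{delta}, the integral is $\lesssim\varepsilon^{1-dp(r-1)}$. The indices $j<\nu$ obey the same bound, because $|H_j|\lesssim2^{-jd}\|G^{(d)}\|_\infty$.

The $H_j$ are supported in a fixed compact set, which we cover by finitely many of the neighbourhoods just used. It follows that $\|(2^{jdr}H_j)_j\|_{\ell_q}\in L_{p,\mu}$. The symbol of $G\mapsto H_j$ does not vanish on the support of $\varphi_j$, so $|G_j|\lesssim\cm H_j$ for $j\ge1$. Finally, $G_0$ is a Schwartz function. The maximal inequality in $L_{p,\mu}(\ell_q)$ now gives $G\in F^{dr}_{p,q,\mu}(\re)$. This completes the proof of Theorem \ref{comp}. \qed

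\subsection{Proof of the assertion in the local case}

{\bf Proof of Theorem \ref{local}.} Necessity was shown in the preceding subsection. For sufficiency, extend $f$ to a real function in $\SF(\R)$ and apply Theorem \ref{comp} to $G-G(0)$. Then restrict to $\Omega$ and note that constants belong to $\SF(\Omega)$. \qed

\end{document}
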